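\documentclass[a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\col}{\mathsf{c}}
\newcommand{\row}{\mathsf{r}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator{\Tr}{Tr}

\title[Functional CLT with minimal moments]{Functional CLT for non-Hermitian random matrices: minimal moments and mesoscopic scales}
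\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 60F05}
\keywords{Central limit theorem, heavy tails, mesoscopic fluctuations, spectral radius}

\begin{document}

\begin{abstract}
Let $X$ be an $N\times N$ matrix with i.i.d.\ centered entries of variance $1/N$. We determine the fluctuations of $\Tr f(X)A$, for $f$ analytic near the closed unit disk and an arbitrary deterministic matrix $A$, with no assumption beyond the finite variance. If the entries have $p>2$ moments, the test function may be concentrated on the scale $N^{-\gamma}$ at the edge of the spectrum, for any $\gamma<\min\{1/2,\,2-4/p\}$. This exponent is optimal for every $p$. In particular, $8/3$ moments are exactly what is needed to reach all mesoscopic scales. For the same range of $\gamma$ we show that the spectral radius is at most $1+N^{-\gamma}$.
\end{abstract}

\maketitle

\section{Introduction}

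The eigenvalues of an $N\times N$ matrix $X$ with i.i.d.\ centered entries of variance $1/N$ fill the unit disk \cite{TV}, and they do so very rigidly. For analytic $f$, the sum $\Tr f(X)$ of $N$ terms has Gaussian fluctuations of order one \cite{RS}. Erd\H{o}s and Ji \cite{EJ} proved the same for the functional statistics $\Tr f(X)A$, which also depend on the eigenvectors. Their theorem has three restrictions: the entries have all moments, $A$ has bounded operator norm, and $f$ is a fixed function, analytic in a fixed neighborhood of the closed disk.

We ask how far these restrictions can be relaxed. Theorem \ref{thm:main} shows that for fixed $f$ the second moment suffices and $A$ can be any matrix, normalized in Hilbert--Schmidt norm. Only the linear term $f'(0)\Tr XA$ can fail to be Gaussian.

The third restriction can be relaxed too. Although $f$ must be analytic on the whole spectrum, it can be concentrated near a boundary point, as is the function $\lambda\mapsto(1+\delta-\lambda)^{-1}$ for small $\delta$. With $p$ moments we prove the CLT for
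\[
\delta\geq N^{-\gamma},\qquad \gamma<\gamma_p:=\min\{1/2,\;2-4/p\}.
\]
Both terms in the minimum are necessary (Proposition \ref{prop:opt}). The first is the scale on which the edge of the spectrum fluctuates. The second appears because the empirical variance of the entries can miss its mean by a relative error of about $N^{4/p-2}$, which displaces the edge.

The proof in \cite{EJ} uses Hermitization, local laws and cumulant expansions. These tools are poorly suited to our setting, where $\|X\|$ may diverge polynomially. We instead build the resolvent of $X$ one principal minor at a time. Along this process its squared Hilbert--Schmidt norm solves a Riccati equation, up to errors that are controlled by its Schatten $4$-norm. Large entries are handled by one nonnegative matrix, which dominates the resolvent entrywise for all spectral parameters at once. The statistic $\Tr f(X)A$ then becomes a martingale, and its quadratic variation is found by differentiating the Riccati equation in the direction $A$.

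We close with the earlier work nearest to ours. For $A=I$ and fixed analytic $f$, the CLT under a second moment is due to Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG}. Section \ref{sec:two} uses their theorem and adapts their truncation argument, which rests on an orthogonality observed in \cite{BZ}. Han \cite{Han} extended that method to the location of outliers. For $A$ of rank one, fixed $f$ and at least four moments, fluctuations were found in \cite{OR,BC,Raj}, where the splitting into a linear term and an independent Gaussian already appears. The most general of these results, \cite{Raj}, assumes between $4+\epsilon$ and $8+\epsilon$ moments. For $A=I$ and entries with all moments, non-analytic and mesoscopic test functions are treated in \cite{CES1,CES2}, and the joint law over minors in \cite{CEK}. The bound $1+N^{-1/2+\epsilon}$ on the spectral radius is proved in \cite{AEK} assuming all moments, while the results \cite{BCCT,BCG} for fewer than four moments concern fixed $\delta$. Martingale decompositions based on Schur complements go back to Girko \cite{Gir}, and one is used in \cite{RS}.

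Section \ref{sec:model} states the results. Section \ref{sec:outline} reduces the mesoscopic theorem to two propositions, which are proved in Sections \ref{sec:stab} and \ref{sec:cov}. Section \ref{sec:two} treats entries with two moments, and Section \ref{sec:opt} proves optimality.

\subsection{Notational conventions}
We write $\D_r=\{|\lambda|<r\}$, $\av{A}=N^{-1}\Tr A$ and $\mathring A=A-\av{A}I$, and $\rho(A)$ is the spectral radius. The projection onto the first $n$ coordinates is $P_n$, and $A^{[n]}=P_nAP_n$. The Euclidean and operator norms are $\|\cdot\|$, and the Schatten norms are $|\cdot|_q$. For vectors or matrices, $(Y,Y')$ is the \emph{bilinear} pairing, that is, the sum of the products of corresponding entries. We write $\|Y\|_q=(\E|Y|^q)^{1/q}$, with the Euclidean or Hilbert--Schmidt norm inside if $Y$ is a vector or a matrix.

The relation $a\lesssim b$ means $|a|\le Cb$, and $a\lap b$ means $|a|\leq(\log N)^Cb$. The constant $c>0$ may decrease from line to line, so that $N^{-c}$ absorbs logarithms. An event holds with \emph{high probability} if its probability tends to one. It holds with \emph{very high probability} if it fails with probability $O(N^{-D})$ for every $D$.

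\section{Model and results}\label{sec:model}

\begin{defn}
Let $\chi$ be a complex random variable with $\E\chi=0$ and $\E|\chi|^2=1$, and put $\tau=\E\chi^2$. The entries $x_{ij}$ of the $N\times N$ matrix $X$ are independent copies of $x=N^{-1/2}\chi$.
\end{defn}

\begin{defn}
Let $\delta\in(0,1]$ and let $f(\lambda)=\sum_\ell\hat f(\ell)\lambda^\ell$ be analytic in $\D_{1+\delta}$. We denote by $[f]_\delta$ the infimum of the total variations of the complex measures $\mu$ on the circle $|z|=(1+\delta)^{-1}$ such that
\begin{equation}\label{eq:mu}
f(\lambda)=\int\frac{\mu(dz)}{1-z\lambda}.
\end{equation}
\end{defn}

Clearly $|\hat f(\ell)|\le[f]_\delta(1+\delta)^{-\ell}$. If $f$ is continuous up to the boundary, Cauchy's formula bounds $[f]_\delta$ by the mean of $|f|$ over $\partial\D_{1+\delta}$. By Poisson's formula, allowing $\mu$ to charge the inside of its circle does not change $[f]_\delta$.

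On the event $\rho(X)<1+\delta$ we define
\[
L(f,A)=\Tr f(X)A-f(0)\Tr A-\av{A}\sum_{\ell\geq1}\tau^\ell\hat f(2\ell),
\]
and otherwise we put $L(f,A)=0$.

\begin{thm}\label{thm:main}
Assume one of the following.
\begin{itemize}
\item[(a)] $\chi$ and $\delta$ do not depend on $N$.
\item[(b)] $\E|\chi|^p\leq\log N$ and $N^{-\gamma}\le\delta\le1$, for some fixed $p>2$ and $0<\gamma<\gamma_p$. Here $\chi$ and $\delta$ may depend on $N$.
\end{itemize}
Then $\rho(X)<1+\delta$ with high probability. Moreover, let $(f_i,A_i)$ be a fixed number of deterministic pairs, possibly depending on $N$, with
\begin{equation}\label{eq:size}
[f_i]_\delta\Big(\delta^{-1/2}\av{A_iA_i^*}^{1/2}+\delta^{-1}|\av{A_i}|\Big)\lesssim1.
\end{equation}
Then for every bounded Lipschitz function $F$,
\begin{equation}\label{eq:main}
\E F\big((L(f_i,A_i))_i\big)-\E F\big((f_i'(0)\Tr XA_i+\xi_i)_i\big)\longrightarrow0,
\end{equation}
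where $(\xi_i)$ is a centered Gaussian vector, independent of $X$, with
\begin{equation}\label{eq:cov}
\begin{split}
\E\xi_i\overline{\xi_j}&=\sum_{\ell\geq2}\hat f_i(\ell)\overline{\hat f_j(\ell)}\Big(\ell\av{A_i}\overline{\av{A_j}}+\av{\mathring A_i\mathring A_j^*}\Big),\\
\E\xi_i\xi_j&=\sum_{\ell\geq2}\tau^\ell\hat f_i(\ell)\hat f_j(\ell)\Big(\ell\av{A_i}\av{A_j}+\av{\mathring A_i\mathring A_j^T}\Big).
\end{split}
\end{equation}
\end{thm}

Condition \eqref{eq:size} keeps the second vector in \eqref{eq:main} bounded in $L^2$. The bound on $\rho(X)$ in case (a) is the result of \cite{BCG}.

\begin{rem}
Let $\chi$ be fixed and suppose that $f_i'(0)$ times the largest entry of $A_i$ is $o(\sqrt N)$. By Lindeberg's theorem the linear term is then Gaussian too, and it supplies the term $\ell=1$ in \eqref{eq:cov}. This covers the setting of \cite{EJ}, and for $\tau\in\{0,1\}$ we recover their mean and covariance. The condition is automatic when $\delta\to0$, but it cannot be dropped for fixed $\delta$: for $A=\sqrt Ne_1e_2^T$ the variable $\Tr XA$ has the law of $\chi$.
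\end{rem}

\begin{rem}
Let $g$ be analytic on $\{\operatorname{Re}\lambda<2\}$ with $|g(\lambda)|\lesssim(1+|\lambda|)^{-2}$, and let $|\lambda_0|=1$. Then $f(\lambda)=\delta^{-1/2}g((\lambda/\lambda_0-1)/\delta)$ satisfies $[f]_\delta\lesssim\sqrt\delta$. So does $f(\lambda)=\sqrt\delta\,((1+\delta)\lambda_0-\lambda)^{-1}$. For example, let $\E|\chi|^{8/3}<\infty$, $\av{A}=0$ and $\av{AA^*}=1$. Then $\sqrt\delta\,\Tr(1+\delta-X)^{-1}A$ is asymptotically Gaussian with variance $1/2$ whenever $N^{-1/2+\epsilon}\le\delta\ll1$.
\end{rem}

The second moment is necessary already for the tightness of $\Tr X$. The range of scales is also optimal.

\begin{prop}\label{prop:opt}
Let $2\leq p<8/3$ and $\delta=o(N^{4/p-2})$. There is a fixed $\chi$ with $\E|\chi|^p<\infty$ for which \eqref{eq:main} fails. For $\delta\leq N^{-1/2}$ and standard complex Gaussian $\chi$, we have $\rho(X)>1+\delta$ with high probability.
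\end{prop}

For $p=2$ this says that in case (a) one cannot let $\delta$ tend to zero at any prescribed rate.

\begin{rem}
We prove convergence in distribution only. The convergence of moments with rate $N^{-1/2+\epsilon}$, obtained in \cite{EJ} under their hypotheses, is not addressed. We also leave open the endpoint $\gamma=\gamma_p$ for $2<p<8/3$. Finally, we do not know whether $\delta^{-1/2}[f]_\delta$ in \eqref{eq:size} can be replaced by the $L^2$ norm of $f$ on $\partial\D_{1+\delta}$, which would admit monomials of degree $N^\gamma$.
\end{rem}

\subsection{Gaussian representation}
Take independent centered Gaussian variables $g_\ell$ with $\E|g_\ell|^2=1$ and $\E g_\ell^2=\tau^\ell$. Take also independent matrices $Y_\ell$ whose entries are i.i.d.\ copies of $N^{-1/2}g_\ell$. Then \eqref{eq:cov} is realized by
\[
\xi_i=\sum_{\ell\geq2}\hat f_i(\ell)\big(\sqrt\ell\,\av{A_i}\,g_\ell+\Tr Y_\ell\mathring A_i\big).
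\]
Thus, when tested against traceless matrices, the powers $X^2,X^3,\dots$ behave like independent Gaussian matrices, independent of $X$.

\section{Outline of the proof}\label{sec:outline}

Until Section \ref{sec:two} we work in case (b). Lowering $p$, we may assume $p<8/3$. Fix $\beta\in(\gamma,2-4/p)$ and put $r=1/(1-\beta)\in(1,2)$. We take $\beta$ so close to $2-4/p$ that $2r>p$. After multiplying $f_i$ and dividing $A_i$ by the same constant, we may assume
\begin{equation}\label{eq:norm}
\av{A_iA_i^*}\le1,\qquad|\av{A_i}|\le\sqrt\delta,\qquad[f_i]_\delta\lesssim\sqrt\delta.
\end{equation}

\subsection{Truncation}
Let $\mathcal B$ be the union of $\{|\chi|>N^{2/p}\log N\}$ and an independent event of probability $N^{-2}/\log N$. Define $\tilde\chi=\chi$ off $\mathcal B$ and $\tilde\chi=\E[\chi|\mathcal B]$ on $\mathcal B$. Then $\P(\mathcal B)\le2N^{-2}/\log N$, so this replacement leaves $X$ unchanged with high probability. By the inequalities of Jensen and H\"older,
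\[
\E\tilde\chi=0,\qquad\E|\tilde\chi|^p\le\log N,\qquad|\tilde\chi|\le N^{2/p}\log N,
\]
and the second moments change by at most $2\E|\chi|^21_{\mathcal B}\lap N^{4/p-2}$.

Let $\varsigma^2=\E|\tilde\chi|^2\le1$. Passing to $\tilde\chi/\varsigma$ and $f_i(\varsigma\,\cdot)$ preserves \eqref{eq:norm}. It changes the centering and the covariances by $O(N^{-\beta}/\delta)=o(1)$. Since $r(4/p-1)<1$, we may therefore assume
\begin{equation}\label{eq:x}
|x|\le N,\qquad\E|x|^p\lap N^{-p/2},\qquad\E|x|^{2r}\lap N^{r(4/p-1)-2}\leq N^{-1-c}.
\end{equation}

\subsection{The minor process}
Put $R=(1+\delta)^{-1}$, $\cC=\{|z|=R\}$, $\epsilon=(\beta-\gamma)/10$, and
\[
\varphi=(\log N)^2,\qquad n_0=\lceil N^{1/8}\rceil,\qquad\Lambda=N^{1-\beta+\epsilon},\qquad d_n=1-R^2\frac nN,\qquad\theta_n=\frac{\Lambda}{Nd_n}.
\]
We have $d_n\geq\max\{1-n/N,\delta/2\}$ and $d_{n-1}\le2d_n$. Hence
\[
\sum_n\frac1{Nd_n}\lesssim\log N,\qquad\frac1{Nd_n}\le(Nd_n)^{-\beta}\le\theta_n\lesssim N^{-9\epsilon}.
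\]

Let $G_n=G_n(z)$ be the inverse of $P_n-zX^{[n]}$ on the range of $P_n$, extended by zero. Let $\cF_n=\sigma(X^{[n]})$, with conditional expectation $\E_n$. The new column and row at step $n$ are $\col=P_{n-1}Xe_n$ and $\row=P_{n-1}X^Te_n$. The Schur complement formula gives
\begin{equation}\label{eq:schur}
\begin{gathered}
G_n=G_{n-1}+\frac{u_nv_n^T}{s_n},\qquad u_n=e_n+zG_{n-1}\col,\qquad v_n=e_n+zG_{n-1}^T\row,\\
s_n=1-w_n,\qquad w_n=zx_{nn}+z^2\,\row^TG_{n-1}\col.
\end{gathered}
\end{equation}
Given $\cF_{n-1}$, the vectors $u_n$ and $v_n$ are independent.

A prime indicates the same object built from $(X',z')$ instead of $(X,z)$. Here $z'\in\cC$, and $X'$ is either $X$ or its entrywise conjugate $\overline X$. We set
\[
\zeta=zz'N\E x_{11}x_{11}',\qquad K_n=1+\frac\zeta N(G_n,G_n'),\qquad k_n=\Big(1-\zeta\frac nN\Big)^{-1}.
\]
In the \emph{diagonal case} $X'=\overline X$, $z'=\bar z$, all primed objects are the conjugates of the unprimed ones, and $k_n=1/d_n$. In general
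\begin{equation}\label{eq:k}
|k_n|\le1/d_n,\qquad|k_n/k_m|=|1+\zeta k_n(n-m)/N|\le d_m/d_n\quad(m\le n).
\end{equation}

Let $\cA_0$ be the sure event. Let $\cA_n\in\cF_n$ be the event that $\cA_{n-1}$ and the following conditions hold. Suprema are over $|z|\le R$, and $C_0$ is a large constant.
\begin{itemize}
\item[(A1)] $\sup|w_n|\le\varphi^{-1}$ and $\omega_n:=d_n^2\sup\|u_n\|^2\sup\|v_n\|^2\le\Lambda$. If $n=n_0$, also $|X^{[n_0]}|_2\le N^{-1/3}$.
\item[(A2)] $|K_n-k_n|\le\theta_n/d_n$ for all $z,z'\in\cC$ and both choices of $X'$.
\item[(A3)] $|G_n|_4^2\le\Lambda/d_n^2$ for all $z\in\cC$.
\item[(A4)] $\sum_j(\sup\|G_ne_j\|^{2r}+\sup\|G_n^Te_j\|^{2r})\le(\log N)^{C_0}Nd_n^{-r}$.
\end{itemize}
On $\cA_n$ the matrix $G_n$ exists for all $|z|\le R$, by (A1). By (A2) and subharmonicity, and by (A3),
\begin{equation}\label{eq:apriori}
|G_n|_2^2\le8N/d_n\quad(|z|\le R),\qquad\|G_n\|\le\sqrt\Lambda/d_n\quad(z\in\cC).
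\end{equation}

\begin{prop}\label{prop:stab}
The event $\cA_N$ holds with high probability.
\end{prop}

From now on, all quantities belonging to step $n$ are multiplied by $1_{\cA_{n-1}}$.

Let $a_n=\sum_i(\|A_ie_n\|^2+\|A_i^Te_n\|^2)$. The law of $X$ is invariant under relabeling the coordinates, so we may assume that $a_n$ is nonincreasing. Then $a_n\lesssim N/n$. The weights
\[
\kappa_n=(1+d_na_n)^{1/2},\qquad\fe_n=\frac{\kappa_n^2}{Nd_n}=\frac1{Nd_n}+\frac{a_n}N
\]
therefore satisfy
\begin{equation}\label{eq:e}
\sum_n\fe_n\lesssim\log N,\qquad\sum_{n>n_0}\fe_n^{p/2}\le N^{-c}.
\end{equation}

Below, $A$ is one of the $A_i$. The matrix $A'$ is one of the $A_j$ if $X'=X$, and one of the $\overline{A_j}$ if $X'=\overline X$. By \eqref{eq:schur},
\begin{equation}\label{eq:y}
\Tr A(G_n-G_{n-1})-A_{nn}=\frac{y_n}{1-w_n},\qquad y_n:=v_n^TAu_n-A_{nn}s_n,
\end{equation}
and $\E_{n-1}y_n=\E_{n-1}w_n=0$.

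\begin{prop}\label{prop:cov}
Uniformly in $z,z'\in\cC$ we have $\sqrt\delta\|y_n\|_p+\|w_n\|_p\lap\sqrt{\fe_n}$ for $n>n_0$, and
\begin{align}
\sum_{n>n_0}\E_{n-1}y_nw_n'&=\frac{\zeta\av{A}}{1-\zeta}+O(N^{-c}\delta^{-1/2}),\label{eq:yw}\\
\sum_{n>n_0}\E_{n-1}y_ny_n'&=\frac{\zeta\av{AA'^T}}{1-\zeta}+\frac{\zeta^2\av{A}\av{A'}}{(1-\zeta)^2}-\frac\zeta N(A^{[n_0]},A'^{[n_0]})+O(N^{-c}\delta^{-1}).\label{eq:yy}
\end{align}
The errors are measured in $L^1$ on the event $\cA_N$.
\end{prop}

We use two standard consequences of Burkholder's inequalities \cite{Bur}. For martingale differences $Y_m$,
\begin{align}
\Big\|\max_n\Big|\sum_{m\le n}Y_m\Big|\Big\|_q&\lesssim\Big(\sum_m\|Y_m\|_q^{q\wedge2}\Big)^{1/(q\wedge2)}&&(q>1),\label{eq:B1}\\
\Big\|\max_n\Big|\sum_{m\le n}Y_m\Big|\Big\|_q&\lesssim\Big\|\Big(\sum_m\E_{m-1}|Y_m|^2\Big)^{1/2}\Big\|_q&&(1<q\le2).\label{eq:B2}
\end{align}
The first also holds for Hilbert space valued martingales.

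\begin{proof}[Proof of Theorem \ref{thm:main} in case (b)]
On $\cA_N$ we have $\rho(X)<1+\delta$, so the first claim follows from Proposition \ref{prop:stab}. Let $(f,A)$ be one of the pairs, and let $\mu$ be as in \eqref{eq:mu} with total variation $O(\sqrt\delta)$. On $\cA_N$,
\[
\Tr f(X)A-f(0)\Tr A=\int\Tr A(G_{n_0}-P_{n_0})\,d\mu+\sum_{n>n_0}\int\frac{y_n}{1-w_n}\,d\mu .
\]
By (A1) and a Neumann expansion, the first integral equals $f'(0)\Tr X^{[n_0]}A+O(N^{-1/6})$.

In the sum we write $y/(1-w)=y+yw+O(|y||w|^{p-1})$. By Proposition \ref{prop:cov} and H\"older's inequality, the last term contributes $\lap\sum_{n>n_0}\fe_n^{p/2}$ in $L^1$. By \eqref{eq:B1}, the terms $y_nw_n-\E_{n-1}y_nw_n$ contribute $\lap(\sum_{n>n_0}\fe_n^{p/2})^{2/p}$ in $L^{p/2}$. Both tend to zero by \eqref{eq:e}. By \eqref{eq:yw} with $X'=X$ and $z'=z$, the terms $\E_{n-1}y_nw_n$ contribute
\[
\av{A}\int\frac{\tau z^2}{1-\tau z^2}\,d\mu=\av{A}\sum_{\ell\ge1}\tau^\ell\hat f(2\ell)
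\]
up to $o(1)$. Hence, up to an error tending to zero in probability,
\[
L(f,A)=f'(0)\Tr X^{[n_0]}A+\sum_{n>n_0}\int y_n\,d\mu.
\]

The last sum is a martingale, and it satisfies Lyapunov's condition by \eqref{eq:e}. The first two terms of \eqref{eq:yy} add up to
\[
\sum_{\ell\geq1}\zeta^\ell\big(\av{AA'^T}+(\ell-1)\av{A}\av{A'}\big).
\]
Integrate \eqref{eq:yy} in $z$ and $z'$, for both choices of $X'$. Up to $o(1)$ in probability, the predictable covariances of our martingales equal the covariances of the variables
\[
V_i=f_i'(0)\Tr(X-X^{[n_0]})A_i+\xi_i.
\]
Pass to a subsequence along which these covariances converge. The martingale CLT \cite[Chapter 3]{HH} gives a Gaussian limit. Its hypotheses survive conditioning on any event in $\cF_{n_0}$ whose probability is bounded below, so the martingales are asymptotically independent of $\cF_{n_0}$. The vector $(V_i)$ is independent of $\cF_{n_0}$, and it has the same Gaussian limit by Lyapunov's theorem and \eqref{eq:e}. This proves \eqref{eq:main}.
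\end{proof}

\section{Proof of Proposition \ref{prop:stab}}\label{sec:stab}

We start with three probabilistic tools. The first is a self-normalized inequality of the type in \cite{BT}.

\begin{lem}\label{lem:tools}
\begin{itemize}
\item[(i)] Let $x_1,\dots,x_N$ be independent copies of $x$, and let $Y\in\C^N$ be independent of them. With very high probability,
\[
\Big|\sum_kx_kY_k\Big|^2\le\varphi V,\qquad V:=\sum_k(|x_k|^2+N^{-1})|Y_k|^2.
\]
\item[(ii)] For i.i.d.\ $\eta_k\geq0$ and constants $Y_k\geq0$, $k\le N$,
\[
\E\Big(\sum_k\eta_kY_k\Big)^r\le\big((N\E\eta_1)^r+N\E\eta_1^r\big)\frac1N\sum_kY_k^r.
\]
\item[(iii)] Consider polynomially many adapted sequences $(Y_m)_{m\le N}$ with a common adapted bound $|Y_m|\le\bar Y_m$. Suppose that $\sum_m\E_{m-1}\bar Y_m^q\le T^q$ for some $q\geq1$ and a deterministic $T$. If $q>2$, suppose also that $\sum_m\E_{m-1}|Y_m|^2\le T^2$. Then with high probability all the sums $\sum_m(Y_m-\E_{m-1}Y_m)$ are $\lap T$.
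\end{itemize}
\end{lem}

\begin{proof}
(i) Condition on $Y$, and let $S$ be the real or imaginary part of $\sum x_kY_k$. Since $e^{y-y^2/2}\le1+y+y^2/2$, we have $\E e^{\lambda S-\lambda^2V/2}\le1$ for real $\lambda$. Hence $\P(S^2>\varphi V/2,\ V_0\le V\le2V_0)\le2e^{-\varphi/8}$. As $|x|\le N$, it suffices to consider $O(\log N)$ values of $V_0$.

(ii) Let $S=\sum\eta_kY_k$. Then $S^r\le\sum_k\eta_kY_k((\eta_kY_k)^{r-1}+(S-\eta_kY_k)^{r-1})$. Now use independence and Jensen's inequality.

(iii) Replace $Y_m$ by $Y_m1(\bar Y_m\le T\log N)$. With high probability no $Y_m$ changes, and the conditional means change by at most $T$ in total. The new predictable variation is at most $T^2\log N$. Freedman's inequality \cite{Fre} then gives the bound $T(\log N)^3$ with very high probability.
\end{proof}

\subsection{A majorant for the resolvent}
In this subsection, inequalities between matrices are entrywise, and $\one$ is the vector of ones. Put
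\[
b_{ij}=|x_{ij}|^2+N^{-1},\qquad h_{ij}=\varphi^5|x_{ij}|^21(|x_{ij}|^2>\psi/N).
\]
Here $\psi$ is a power of $\log N$, so large that $N\E h_{11}=o(1)$. This is possible by \eqref{eq:x}, which also gives $N\E h_{11}^r=o(1)$. Note that
\begin{equation}\label{eq:bh}
b\le\varphi^{-5}h+\frac{2\psi}N\one\one^T.
\end{equation}

\begin{lem}\label{lem:W}
With high probability the series $W=\sum_{m\geq0}h^m$ converges, $W_{ii}\le2$ for all $i$, and the vectors $\pi=W\one$ and $\tilde\pi=W^T\one$ satisfy $\sum_i(\pi_i\tilde\pi_i)^r\le N(\log N)^2$.
\end{lem}

\begin{proof}
For an index set $I$, a superscript $I$ refers to the principal submatrix $h^I$. Let $\mathcal E^I$ be the event that the permanents of $h^J$, over all nonempty $J\subset I$, sum to at most $1/3$. The expectation of this sum is at most $\sum_{m\ge1}(N\E h_{11})^m=o(1)$. On $\mathcal E^I$ we have $|\det(1-zh^J)-1|\le1/3$ for all $J\subset I$ and $|z|\le1$. So $W^I$ exists, and $W^I_{ii}\le2$ by Cramer's rule.

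Decomposing paths at their last visit to $i$ gives, on $\mathcal E^I$,
\begin{equation}\label{eq:last}
\pi_i^I\le2\Big(1+\sum_{k\in I\setminus i}h_{ik}\pi_k^{I\setminus i}\Big),\qquad\tilde\pi_i^I\le2\Big(1+\sum_{k\in I\setminus i}h_{ki}\tilde\pi_k^{I\setminus i}\Big).
\end{equation}
Since $\mathcal E^I\subset\mathcal E^{I\setminus i}$, Lemma \ref{lem:tools}(ii) and induction on $|I|$ show that $\E(\pi_i^I)^r1_{\mathcal E^I}\le9$. The same holds for $\tilde\pi$.

Now let $I$ be the full index set. Then $\mathcal E'=\mathcal E^I\cap\{\sum_k\tilde\pi_k^r\le N\log N\}$ holds with high probability. By monotonicity, $\mathcal E'$ is contained in the corresponding event for $I\setminus i$. Given $h^{I\setminus i}$, the two right-hand sides in \eqref{eq:last} are independent. Lemma \ref{lem:tools}(ii) therefore gives $\E(\pi_i\tilde\pi_i)^r1_{\mathcal E'}\lesssim\log N$, and Markov's inequality finishes the proof.
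\end{proof}

We fix a net of mesh $N^{-20}$ in the disk $|z|\le R$ that contains $0$ and a net of $\cC$. Wherever the net is used below, $\|G_n\|\le N^2$ and $\|X\|\le N^2$. All our bounds thus extend from the net by Lipschitz continuity.

\begin{lem}\label{lem:major}
With high probability the following holds for every $0\le n\le N$. If $G_n$ exists and $|G_n|_2^2\le8N/d_n$ for all $|z|\le R$, then \textup{(A4)} holds at time $n$ and, if $n<N$, \textup{(A1)} holds at time $n+1$.
\end{lem}

\begin{proof}
The condition on $X^{[n_0]}$ holds with high probability since $\E|X^{[n_0]}|_2^2=n_0^2/N$. We work on the event of Lemma \ref{lem:W}, and we assume the polynomially many instances of Lemma \ref{lem:tools}(i) used below. As $\pi_i,\tilde\pi_i\geq1$, we have $\sum_i(\pi_i^r+\tilde\pi_i^r)\lap N$ and $\pi_i\tilde\pi_i\lap N^{1-\beta}$.

Let $\cO$ stand for any nonnegative matrix with entries $\lap\pi_i\tilde\pi_j/(Nd_n)$. Its diagonal entries are at most $N^{-c}$. From \eqref{eq:bh} and $hW=Wh\le W$ we get
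\begin{equation}\label{eq:O}
bW,\ Wb\le\varphi^{-5}W+\cO,\qquad b\cO,\ \cO b\le\cO.
\end{equation}

Write $G=G_n$ and $\sG=(|G_{ij}|^2)$. Suppose that at a point of the net, for all $i\le n$,
\begin{equation}\label{eq:boot}
|G_{ii}-1|\le\tfrac12,\qquad(b\sG)_{ii}+(\sG b)_{ii}\le\varphi^{-2}.
\end{equation}
Let $\tilde G$ be defined as $G$, but with the $i$-th row of $X$ set to zero. It exists since $G_{ii}\neq0$, and it is independent of that row. With $\eta_j=z\sum_kx_{ik}\tilde G_{kj}$, the resolvent identity reads
\[
G_{kj}=\tilde G_{kj}+G_{ki}\eta_j,\qquad\text{in particular}\quad G_{ij}=\delta_{ij}+G_{ii}\eta_j.
\]
Lemma \ref{lem:tools}(i) gives $|\eta_j|^2\le2\varphi(b\sG)_{ij}+2\varphi(b\sG)_{ii}|\eta_j|^2$. Hence $|\eta_j|^2\le3\varphi(b\sG)_{ij}$, and so $\sG\le2I+14\varphi\,b\sG$. Insert \eqref{eq:bh} and apply $W=(1-h)^{-1}$. Together with the same argument for columns, this yields
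\[
\sG\le2W+\frac{28\varphi\psi}N\,\pi\one^T\sG,\qquad\sG\le2W+\frac{28\varphi\psi}N\,\sG\one\tilde\pi^T.
\]
Since $\one^T\sG\one\le8N/d_n$, we conclude that
\begin{equation}\label{eq:major}
(\one^T\sG)_j\lap\tilde\pi_j/d_n,\qquad(\sG\one)_i\lap\pi_i/d_n,\qquad\sG\le2W+\cO.
\end{equation}
By \eqref{eq:O} this implies $(b\sG)_{ii},(\sG b)_{ii}\le5\varphi^{-5}$, and then $|G_{ii}-1|=o(1)$. So \eqref{eq:boot} improves itself. It holds at $z=0$ by \eqref{eq:O}. Moving between neighboring points, we obtain \eqref{eq:major} on the whole net. This gives (A4), with a constant $C_0$ that we now fix.

For $m=n+1$, Lemma \ref{lem:tools}(i) gives $|(G\col)_k|^2\le\varphi(\sG b)_{km}$ and then $|\row^TG\col|^2\le\varphi^2(b\sG b)_{mm}$. Also $|x_{mm}|^2\le(bW)_{mm}$. By \eqref{eq:O} and \eqref{eq:major} we get
\[
|w_m|\le\varphi^{-2},\qquad\|u_m\|^2\lap\tilde\pi_m/d_n,\qquad\|v_m\|^2\lap\pi_m/d_n.
\]
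Thus $\omega_m\lap N^{1-\beta}$, and (A1) follows.
\end{proof}

\subsection{Estimates for one step}
Within step $n$ we abbreviate $G=G_{n-1}$ and $K=K_{n-1}$, and we drop the index from $u,v,w,s,y,\omega,d,\theta,\kappa$. We write $\E_*=\E_{n-1}$, and $\|\cdot\|_{q,*}$ for the corresponding conditional norm. For $\cF_{n-1}$-measurable $Y$, \eqref{eq:x} and \eqref{eq:B1} give
\begin{equation}\label{eq:forms}
\|Y\col\|_{p,*}+\|Y\row\|_{p,*}\lap N^{-1/2}|Y|_2,\qquad\|\row^TY\col\|_{p,*}\lap N^{-1}|Y|_2.
\end{equation}
In particular $\|u\|_{p,*},\|v\|_{p,*}\lap d^{-1/2}$ and $\|w\|_{p,*}\lap(Nd)^{-1/2}$.

By Lemma \ref{lem:tools}(i), $\sup\|u\|^2\le2+\varphi\sum_jb_{jn}\sup\|Ge_j\|^2$ with very high conditional probability, and $\|u\|\le N^3$ always. The same holds for $v$. So (A4), Lemma \ref{lem:tools}(ii) and the independence of $u$ and $v$ give
\begin{equation}\label{eq:omega}
\E_*\omega^r\lap1.
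\end{equation}

For $z,z'\in\cC$, let $\iota=\iota_n$ be the indicator of the event that $|w|,|w'|\le\varphi^{-1}$ and $\omega\le\Lambda$. Put $\sigma=\iota/s$ and $\sigma'=\iota/s'$. By Markov's inequality, $\E_*(1-\iota)\lap1/(Nd)$. Hence each $\Sigma\in\{\sigma,\sigma',\sigma\sigma'\}$ is bounded by $2$ and satisfies
\begin{equation}\label{eq:sigma}
\E_*|\Sigma-1|^q\lap\frac1{Nd}\quad(q\geq2),\qquad\E_*\omega|\Sigma-1|\lap(Nd)^{-\beta}.
\end{equation}
The second bound follows from the first, \eqref{eq:omega} and H\"older's inequality, because $1/r+\beta=1$ and $\beta<1/2$.

\subsection{The Riccati equation}
When $\iota_n=1$, formula \eqref{eq:schur} gives $K_n-K=\frac\zeta N(K^2+\cR_n)$, where
\[
\cR_n=\big[\sigma\sigma'(u,u')(v,v')-K^2\big]+\sigma u^TG'v+\sigma'u'^TGv'.
\]
We have $\E_*(u,u')(v,v')=K^2$. The form $u^TG'v=z^2\col^TG^TG'G^T\row$ is conditionally centered. By (A3) it satisfies
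\begin{equation}\label{eq:lin}
\|u^TG'v\|_{p,*}\lap\frac{\Lambda^{3/2}}{Nd^3},\qquad|u^TG'v|\lesssim\frac{\sqrt{\Lambda\omega}}{d^2}.
\end{equation}
With \eqref{eq:sigma} this gives $d^2|\E_*\cR_n|\lap(Nd)^{-\beta}+\theta^{3/2}$.

Put $E_n=K_n-k_n$. Since $k_n-k_{n-1}=\frac\zeta Nk_{n-1}k_n$, condition (A2) at time $n-1$ gives
\[
E_n=\Big(\frac{k_n}{k_{n-1}}\Big)^2E_{n-1}+\frac\zeta N\Big(\cR_n+O\Big(\frac{\theta^2}{d^2}+\frac1{Nd^3}\Big)\Big).
\]
Therefore, on the event $\cA_{n-1}\cap\{\iota_n=1\}$,
\begin{equation}\label{eq:duh}
d_n^2E_n=\sum_{m\le n}\varpi_{mn}\frac{d_m^2}N\Big(\cR_m+O\Big(\frac{\theta_m^2}{d_m^2}+\frac1{Nd_m^3}\Big)\Big),\qquad\varpi_{mn}=\zeta\Big(\frac{k_nd_n}{k_md_m}\Big)^2.
\end{equation}
The weights $\varpi_{mn}$ are deterministic, and $|\varpi_{mn}|\le1$ by \eqref{eq:k}. The conditional means of the $\cR_m$ and the explicit errors contribute
\[
\lap\frac1N\sum_m\big((Nd_m)^{-\beta}+\theta_m^{3/2}\big)\lap N^{-\beta}+\theta_N^{1/2}\Lambda/N.
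\]

We bound the martingale part with Lemma \ref{lem:tools}(iii), simultaneously for all $n$ and all $z,z'$ in the net. For the term $\sigma\sigma'(u,u')(v,v')$ take $\bar Y_m=C\omega_m/N$ and $q=r$. By \eqref{eq:omega}, $T\lap N^{1/r-1}=N^{-\beta}$. For the other two terms take $\bar Y_m=C\sqrt{\Lambda\omega_m}/N$ and $q=2r$. By \eqref{eq:lin} their predictable variation is $\lap(\Lambda/N)^2\sum_m\theta_m/(Nd_m)$, so $T\lap N^{-\epsilon/2}\Lambda/N$. Altogether, with high probability and for all $n$,
\begin{equation}\label{eq:closeK}
|E_n|\lap N^{-\epsilon/2}\,\theta_n/d_n\qquad\text{on }\cA_{n-1}\cap\{\iota_n=1\}.
\end{equation}

\subsection{The Schatten $4$-norm}
Take the diagonal case and let $S_n=|G_n|_4^4$. Expand $\Tr(G_n^*G_n)^2$ using \eqref{eq:schur}, and bound the cubic term by the AM--GM inequality. When $\iota_n=1$, this gives
\[
S_n-S_{n-1}\le J_1+J_2+J_3+C\omega^2d^{-4},
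\]
where
\[
J_1=4\operatorname{Re}\sigma\,v^TG^*GG^*u,\quad J_2=(2+6\varphi^{-1})\big(\|G^*u\|^2\|v\|^2+\|G\bar v\|^2\|u\|^2\big),\quad J_3=C|v^TG^*u|^2.
\]

We have $\E_*\|G^*u\|^2=\E_*\|G\bar v\|^2=R^2S_{n-1}/N$ and $\E_*\|u\|^2=\E_*\|v\|^2=K\le(1+\theta)/d$. Since $d_{n-1}^4-d^4\geq4R^2d^3/N$, condition (A3) gives
\[
d^4(S_{n-1}+\E_*J_2)\le d_{n-1}^4S_{n-1}+\frac{C\Lambda^2}{\varphi Nd}.
\]
The form in $J_1$ is conditionally centered, and its conditional $L^2$ norm is $\lesssim N^{-1}\Lambda^{5/2}d^{-5}$. Using \eqref{eq:sigma}, and treating $J_3$ as in \eqref{eq:lin}, we get
\[
d^8\E_*J_1^2\lesssim\frac{\Lambda^4\theta}{Nd},\qquad d^4\big(|\E_*J_1|+\E_*J_3\big)\lap\frac{\Lambda^2\sqrt\theta}{Nd}.
\]
All these drift terms sum to $o(\Lambda^2)$.

For the martingale parts, note that $d^4|J_1|\lesssim\Lambda^{3/2}\sqrt\omega$ and $d^4(J_2+J_3)\lesssim\Lambda\omega$. Lemma \ref{lem:tools}(iii), with $q=2r$ and $q=r$ respectively, bounds them by $\lap N^{-\epsilon/2}\Lambda^2$. Finally, by \eqref{eq:omega} and Markov's inequality, $\sum_m\omega_m^2\le(\sum_m\omega_m^r)^{2/r}\lap N^{-2\epsilon}\Lambda^2$ with high probability. Hence, with high probability, for all $n$ and all $z$ in the net of $\cC$,
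\begin{equation}\label{eq:closeS}
d_n^4S_n\le\Lambda^2/2\qquad\text{on }\cA_{n-1}\cap\{\iota_n=1\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Work on the event where Lemma \ref{lem:major}, \eqref{eq:closeK} and \eqref{eq:closeS} hold, and assume $\cA_{n-1}$. By \eqref{eq:apriori} and Lemma \ref{lem:major}, (A1) holds at time $n$. So $\iota_n=1$ for all $z,z'$. Then \eqref{eq:closeK} and \eqref{eq:closeS} give (A2) and (A3), and Lemma \ref{lem:major} gives (A4). Thus $\cA_n$ holds, and we conclude by induction.
\end{proof}

\section{Proof of Proposition \ref{prop:cov}}\label{sec:cov}

We keep the abbreviations of the previous section. All estimates are now for fixed $z,z'\in\cC$, uniformly in these points.

\subsection{The resolvent acting on a vector}

\begin{lem}\label{lem:vec}
For deterministic unit vectors $\phi,\phi'$,
\[
\big\|\big((G_n\phi,G_n'\phi')-k_n(P_n\phi,\phi')\big)1_{\cA_n}\big\|_{p/2}\le N^{-c}/d_n.
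\]
The same holds with $G_n,G_n'$ transposed.
\end{lem}

\begin{proof}
Put $Y_n=(G_n\phi,G_n'\phi')$, $\eta=v^T\phi=\phi_n+z\row^TG\phi$ and $\hat\eta=\eta\eta'-\phi_n\phi_n'$. Then $\E_*\hat\eta=\zeta Y_{n-1}/N$. On $\cA_n$, formula \eqref{eq:schur} gives
\[
Y_n=\frac{k_n}{k_{n-1}}Y_{n-1}+k_n\phi_n\phi_n'+T_n,\qquad T_n=T^1+T^2+T^3,
\]
where
\begin{gather*}
T^1=\big(\sigma\sigma'(u,u')-k_n\big)\phi_n\phi_n',\qquad T^2=\sigma\sigma'(u,u')\hat\eta-k_n\E_*\hat\eta,\\
T^3=\sigma\eta\,(u,G'\phi')+\sigma'\eta'\,(G\phi,u').
\end{gather*}
Hence
\begin{equation}\label{eq:vecduh}
d_n\big(Y_n-k_n(P_n\phi,\phi')\big)=\sum_{m\le n}\frac{k_nd_n}{k_md_m}\,d_mT_m.
\end{equation}

Define
\[
\mathfrak w_n=|\phi_n|^2+|\phi_n'|^2+\frac1{Nd_n},\qquad\Phi_n=1+\max_{m<n}\sqrt{d_m}\big(\|G_m\phi\|+\|G_m'\phi'\|\big)1_{\cA_m}.
\]
Let $M_0<\infty$ be the supremum of $\|\Phi_{N+1}\|_p$ over all choices of $z,z',X',\phi,\phi'$. By \eqref{eq:forms} and \eqref{eq:apriori},
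\[
\|\eta\|_{p,*}\lap\Phi_n\sqrt{\mathfrak w_n},\qquad\|\hat\eta\|_{p/2,*}\lap\Phi_n^2\sqrt{\frac{\mathfrak w_n}{Nd}},\qquad\|(u,G'\phi')\|_{2,*}\lesssim\frac{\Phi_n\sqrt\theta}d.
\]
The last variable is conditionally centered. Also, $u,u'$ are conditionally independent of $\eta,\eta'$.

Next consider the quadratic form $(u,u')-K$. Bound its off-diagonal part in $L^2$ and its diagonal part by \eqref{eq:B1}. This gives
\[
\|(u,u')-K\|_{p/2,*}\lap N^{-1}|G^TG'|_{p/2}\le N^{-1}|G|_p|G'|_p\lesssim\theta^{1-2/p}/d,
\]
where we interpolated between the two bounds in \eqref{eq:apriori}. Together with (A2), \eqref{eq:sigma} and H\"older's inequality, these estimates yield
\begin{gather*}
d\big(\|T^1\|_{p/2,*}+|\E_*T^2|+|\E_*T^3|\big)\le N^{-c}\Phi_n^2\mathfrak w_n,\\
d\|T^2\|_{p/2,*}\lap\Phi_n^2\sqrt{\mathfrak w_n/(Nd)},\qquad d\|T^3\|_{2,*}\lap\Phi_n^2\sqrt{\theta\mathfrak w_n}.
\end{gather*}

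We have $\sum_m\mathfrak w_m\lesssim\log N$, and $\sum_m(\mathfrak w_m/(Nd_m))^{p/4}\le N^{-c}$ by Cauchy--Schwarz. Apply \eqref{eq:B1} to the martingale part of $T^2$ and \eqref{eq:B2} to that of $T^3$. It follows that the right-hand side of \eqref{eq:vecduh} is at most $N^{-c}M_0^2$ in $L^{p/2}$.

In the diagonal case, with $\phi'=\bar\phi$, the weights in \eqref{eq:vecduh} equal one. The same bound then holds with the maximum over $n$ inside the norm. Therefore $M_0^2\lesssim1+N^{-c}M_0^2$, and so $M_0\lesssim1$. The transposed statement follows by symmetry.
\end{proof}

Define
\[
g_n=(GAe_n,G'A'e_n)+(G^TA^Te_n,G'^TA'^Te_n),\qquad\alpha_n=\sum_{j<n}(A_{jn}A'_{jn}+A_{nj}A'_{nj}).
\]
Lemma \ref{lem:vec} gives
\begin{equation}\label{eq:g}
\|g_n-k_{n-1}\alpha_n\|_{p/2}\le N^{-c}a_n/d,\qquad\|GAe_n\|_p+\|G^TA^Te_n\|_p\lesssim\sqrt{a_n/d}.
\end{equation}

\subsection{The differentiated Riccati equation}
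To keep track of derivatives we use commuting symbols $t,t'$ with $t^2=t'^2=0$. Boldface objects are polynomials in them, written as $\mathbf Y=Y+tY^{10}+t'Y^{01}+tt'Y^{11}$. Put
\[
\dot G_n=G_nAG_n,\qquad\mathbf G_n=G_n+t\dot G_n,\qquad\mathbf G_n'=G_n'+t'\dot G_n',\qquad\mathbf K_n=1+\frac\zeta N(\mathbf G_n,\mathbf G_n').
\]
Thus $\mathbf G_n$ is the resolvent of the minor of $zX+tA$. We will compare $\mathbf K_n$ with $\mathbf k_n=\mathbf D_n^{-1}$, where
\[
\mathbf D_n=1-\frac\zeta N\Big(n+t\Tr A^{[n]}+t'\Tr A'^{[n]}+tt'(A^{[n]},A'^{[n]})\Big).
\]
We have $\mathbf D_{n-1}-\mathbf D_n=\frac\zeta N\mathbf m_n$, with
\[
\mathbf m_n=\mathbf a_n+tt'\alpha_n,\qquad\mathbf a_n=(1+tA_{nn})(1+t'A'_{nn}).
\]
By \eqref{eq:norm}, $|\Tr A^{[n]}|\le N\sqrt\delta+\sqrt{N(N-n)}\lesssim N\sqrt{d_n}$. Hence
\begin{equation}\label{eq:graded}
|k_n^{ij}|\lesssim d_n^{-1-(i+j)/2},\qquad|m_n^{ij}|\lesssim(\kappa_n/\sqrt{d_n})^{i+j}.
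\end{equation}

Let $\mathbf E_n=\mathbf K_n-\mathbf k_n$, and define
\begin{gather*}
\bar\nu_n=1+\max_{n_0\le m<n}d_mN^{-1/2}\big(|\dot G_m|_2+|\dot G_m'|_2\big)1_{\cA_m},\\
\nu_n=\bar\nu_n+\kappa_n+d_n\big(\|GAe_n\|+\|G^TA^Te_n\|+\|G'A'e_n\|+\|G'^TA'^Te_n\|\big).
\end{gather*}
Let $M<\infty$ be the supremum of $\|\bar\nu_{N+1}\|_p$ over all choices of $z,z',X',A,A'$. By \eqref{eq:g}, $\|\nu_n\|_p\lesssim M\kappa_n$.

\begin{lem}\label{lem:mat}
We have $M\lesssim1$. For $n\geq n_0$,
\[
\|E_n^{10}1_{\cA_n}\|_p+\|E_n^{01}1_{\cA_n}\|_p\le N^{-c}d_n^{-3/2},\qquad\|E_n^{11}1_{\cA_n}\|_{p/2}\le N^{-c}d_n^{-2}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: the recursion.} On $\cA_{n_0}$ we have $|G_{n_0}-P_{n_0}|_2\le2N^{-1/3}$, which gives $E_{n_0}^{ij}=O(N^{-1/3})$. For $n>n_0$, write $\nu=\nu_n$ and $\bar\nu=\bar\nu_n$, and put
\[
\mathbf B=(1+tA_{nn})(u+tGAu)(v+tG^TA^Tv)^T=:B+t\dot B,\qquad Z=\iota yB/s^2.
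\]
By \eqref{eq:schur} and \eqref{eq:y}, on $\cA_n$ we have $\mathbf G_n-\mathbf G_{n-1}=\boldsymbol\Delta:=\sigma\mathbf B+tZ$. Since $GAu=GAe_n+z\dot G\col$, and similarly for $v$, the independence of $\col$ and $\row$ gives
\[
\E_*(\mathbf B,\mathbf B')=\mathbf a_n(\mathbf K^2+tt'Kg_n)=\mathbf m_n\mathbf K^2+tt'K(g_n-K\alpha_n),
\]
where $\mathbf K=\mathbf K_{n-1}$. Define the remainder
\[
\boldsymbol\cR_n=(\boldsymbol\Delta,\boldsymbol\Delta')-\E_*(\mathbf B,\mathbf B')+(\boldsymbol\Delta,\mathbf G')+(\mathbf G,\boldsymbol\Delta').
\]
Using $\mathbf k_n-\mathbf k_{n-1}=\frac\zeta N\mathbf m_n\mathbf k_{n-1}\mathbf k_n$, we obtain
\[
\mathbf E_n-\mathbf E_{n-1}=\frac\zeta N\Big(\mathbf m_n(\mathbf K+\mathbf k_{n-1})\mathbf E_{n-1}-\frac\zeta N\mathbf m_n^2\mathbf k_{n-1}^2\mathbf k_n+tt'K(g_n-K\alpha_n)+\boldsymbol\cR_n\Big).
\]
In the coefficient of $t^it'^j$ we separate the term $2k_{n-1}E_{n-1}^{ij}$ and sum the recursion as in \eqref{eq:duh}. On $\cA_n$ this gives
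\begin{equation}\label{eq:duh2}
d_n^2E_n^{ij}=O(N^{-1/3})+\sum_{n_0<m\le n}\varpi_{mn}\frac{d_m^2}N\big(\cR_m^{ij}+F_m^{ij}\big),
\end{equation}
where $F_m^{ij}$ is $\cF_{m-1}$-measurable. Cauchy--Schwarz gives $|K^{ij}|\lesssim\bar\nu^{i+j}d^{-1-(i+j)/2}$. With (A2) and \eqref{eq:graded}, we get
\begin{equation}\label{eq:F}
|F_n^{10}|\lesssim\frac{\theta\nu}{d^{5/2}},\qquad|F_n^{11}|\lesssim\frac{\theta\nu^2}{d^3}+\frac{\nu(|E_{n-1}^{10}|+|E_{n-1}^{01}|)}{d^{3/2}}+\frac{|g_n-k_{n-1}\alpha_n|}d.
\end{equation}

\emph{Step 2: the building blocks.} Explicitly,
\begin{equation}\label{eq:yexp}
y=A_{nn}w+z^2\row^T\dot G\col+z\row^TGAe_n+ze_n^TAG\col.
\end{equation}
From \eqref{eq:forms} and $\iota|B|_2\le\sqrt\Lambda/d$ we obtain
\begin{equation}\label{eq:blocks}
\|B\|_{p,*}\lap\frac1d,\qquad\|\dot B\|_{p,*}\lap\frac\nu{d^{3/2}},\qquad\|y\|_{p,*}\lap\frac{\nu}{\sqrt Nd},\qquad\|Z\|_{p,*}\lap\frac{\sqrt\theta\,\nu}{d^{3/2}}.
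\end{equation}
Let $Y\in\{G',\dot G'\}$, and let $\tilde u$ be a function of $\col$ and $X^{[n-1]}$. Then $\tilde u^TYv=z\tilde u^TYG^T\row$ is conditionally centered. Its conditional $L^p$ norm is $\lap N^{-1/2}\|G\|\,|Y|_2\|\tilde u\|_{p,*}$. The same holds with the roles of $\col$ and $\row$ exchanged. So $(B,Y)$ and $(\dot B,Y)$ are conditionally centered, and
\begin{equation}\label{eq:blocks2}
\begin{gathered}
\|(B,G')\|_{p,*}\lap\frac{\sqrt\Lambda}{d^2},\qquad\|(\dot B,\dot G')\|_{p,*}\lap\frac{\sqrt\Lambda\,\nu\bar\nu}{d^3},\\
\|(\dot B,G')\|_{p,*}+\|(B,\dot G')\|_{p,*}\lap\frac{\sqrt\Lambda\,\nu}{d^{5/2}}.
\end{gathered}
\end{equation}
The same bounds hold with primed and unprimed objects exchanged.

\emph{Step 3: the first derivative.} We have
\[
\cR^{10}=\big[\sigma\sigma'(\dot B,B')-\E_*(\dot B,B')\big]+\sigma'(Z,B')+\sigma(\dot B,G')+\sigma'(\dot G,B')+(Z,G').
\]
We claim that
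\begin{equation}\label{eq:R10}
\|\cR^{10}\|_{p,*}\lap\sqrt\Lambda\,\nu d^{-5/2},\qquad|\E_*\cR^{10}|\lap\sqrt\theta\,\nu d^{-5/2}.
\end{equation}
The first bound follows from \eqref{eq:blocks}, \eqref{eq:blocks2}, $\iota|B'|_2\le\sqrt\Lambda/d$, and $|(Z,G')|\le\|G'\||Z|_2$, which holds since $Z$ has rank at most one.

For the second bound, the mean of the bracket is at most $d^{-1}\|\dot B\|_{2,*}(\E_*\omega|\sigma\sigma'-1|^2)^{1/2}$, and we use \eqref{eq:sigma}. The next term is bounded by Cauchy--Schwarz and \eqref{eq:blocks}. In the third and fourth terms we replace $\sigma,\sigma'$ by $\sigma-1,\sigma'-1$, which gains a factor $(Nd)^{-1/2}$ over \eqref{eq:blocks2}. The mean of the last term is $\lesssim\|y\|_{2,*}\|(B,G')\|_{2,*}$. This proves \eqref{eq:R10}.

Insert \eqref{eq:F} and \eqref{eq:R10} into \eqref{eq:duh2}, and use \eqref{eq:B1} with $q=p$. We get
\[
d_n^2\|E_n^{10}1_{\cA_n}\|_p\lap N^{-1/3}+M\sqrt{\Lambda/N}\Big(\sum_m\fe_m+\Big(\sum_m\fe_m\Big)^{1/2}\Big)\lap M\sqrt{\theta_nd_n}.
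\]
The same bound holds for $E^{01}_n$.

\emph{Step 4: the mixed derivative.} Write $\cR^{11}=\cR^a+\cR^b$, where
\begin{align*}
\cR^a&=\sigma(\dot B,\dot G')+\sigma'(\dot G,\dot B'),\\
\cR^b&=\big[\sigma\sigma'(\dot B,\dot B')-\E_*(\dot B,\dot B')\big]+\sigma(\dot B,Z')+\sigma'(Z,\dot B')+(Z,Z')+(Z,\dot G')+(\dot G,Z').
\end{align*}
By \eqref{eq:blocks} and \eqref{eq:blocks2}, each term of $\cR^b$ outside the bracket has conditional $L^{p/2}$ norm $\lap\sqrt\theta\,\nu^2d^{-3}$. The mean of the bracket is bounded by H\"older's inequality with exponents $p/2$ and $p/(p-2)$, together with \eqref{eq:sigma}. The mean of $\cR^a$ is bounded as in Step 3. We obtain
\[
|\E_*\cR^a|+|\E_*\cR^b|\le\frac{N^{-c}\nu^2}{d^3},\qquad\|\cR^a\|_{2,*}\lap\frac{\sqrt\Lambda\,\nu\bar\nu}{d^3},\qquad\|\cR^b\|_{p/2,*}\lap\frac{\nu^2}{d^3}.
\]
By \eqref{eq:F}, \eqref{eq:g} and Step 3, we also have $\|F_n^{11}\|_{p/2}\le N^{-c}M^2\kappa^2d^{-3}$.

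Apply \eqref{eq:B1} to the martingale part of $\cR^b$ and \eqref{eq:B2} to that of $\cR^a$. For the latter, the inequalities of H\"older and Minkowski give
\[
\Big\|\Big(\sum_m\frac{\theta_m\nu_m^2\bar\nu_m^2}{Nd_m}\Big)^{1/2}\Big\|_{p/2}\lesssim M^2\Big(\sum_m\theta_m\fe_m\Big)^{1/2}.
\]
Thus \eqref{eq:duh2} and \eqref{eq:e} yield
\[
d_n^2\|E_n^{11}1_{\cA_n}\|_{p/2}\lap M^2\Big(N^{-c}+\Big(\sum_{m>n_0}\fe_m^{p/2}\Big)^{2/p}+\Big(\sum_m\theta_m\fe_m\Big)^{1/2}\Big)\le N^{-c}M^2.
\]

In the diagonal case, with $A'=\overline A$, we have $K_n^{11}=R^2|\dot G_n|_2^2/N$ and $\varpi_{mn}=R^2$. So the last bound holds with the maximum over $n$ inside the norm. By \eqref{eq:graded} it follows that $M^2\lesssim1+N^{-c}M^2$. Hence $M\lesssim1$, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
The moment bounds follow from \eqref{eq:forms}, \eqref{eq:blocks} and $M\lesssim1$. The variables $x_{nn}$, $\col$ and $\row$ are centered and independent, so \eqref{eq:yexp} gives
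\begin{align*}
\E_*(w+ty)(w'+t'y')&=\frac\zeta N\mathbf a_n(\mathbf K+tt'g_n)\\
&=\frac\zeta N\Big(\mathbf m_n\mathbf k_{n-1}+\mathbf a_n\mathbf E_{n-1}+tt'(g_n-k_{n-1}\alpha_n)\Big).
\end{align*}
On the other hand, $\log\mathbf D_{n-1}-\log\mathbf D_n=-\log(1-\frac\zeta N\mathbf m_n\mathbf k_{n-1})$. By (A2), \eqref{eq:g}, \eqref{eq:graded} and Lemma \ref{lem:mat}, the coefficients of $t^it'^j$ in these two expressions differ by at most $N^{-c}\fe_nd_n^{-(i+j)/2}$ in $L^1$ on $\cA_{n-1}$.

Now sum over $n>n_0$, using \eqref{eq:e}. The sum telescopes to $\log\mathbf D_{n_0}-\log\mathbf D_N$. The coefficients of $t$ and $tt'$ in
\[
-\log\mathbf D_N=-\log\Big(1-\zeta\big(1+t\av{A}+t'\av{A'}+tt'\av{AA'^T}\big)\Big)
\]
are the main term of \eqref{eq:yw} and the first two terms of \eqref{eq:yy}. Since $|\Tr A^{[n_0]}|\le\sqrt{Nn_0}$, the corresponding coefficients of $\log\mathbf D_{n_0}$ are $O(N^{-c})$ and $-\frac\zeta N(A^{[n_0]},A'^{[n_0]})+O(N^{-c})$.
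\end{proof}

\section{Extension to entries with two moments}\label{sec:two}

We now prove case (a) of Theorem \ref{thm:main}, keeping the normalization \eqref{eq:norm}. Let $\chi^{(T)}$ be the variable $\chi1(|\chi|\le T)$, centered and normalized, and let $X^{(T)}$ be obtained from $X$ entrywise in the same way. Then $\varrho_T=\E\chi\overline{\chi^{(T)}}\to1$ as $T\to\infty$.

Consider the polynomials
\[
Q(z)=\det(1-zX),\qquad\dot Q(z)=\partial_t\det\big(1-zX(1+tA)\big)\big|_{t=0}.
\]
Wherever $Q\neq0$ we have $\Tr A((1-zX)^{-1}-1)=-\dot Q/Q$. By the Cauchy--Binet formula,
\[
\det\big(1-zX(1+tA)\big)=\sum_\ell(-z)^\ell\sum_{|I|=|J|=\ell}\det X_{IJ}\,\det(1+tA)_{JI}.
\]
The minors $\det X_{IJ}$ are orthogonal in $L^2$, with squared norm $\ell!N^{-\ell}$. The derivative of $\det(1+tA)_{JI}$ at $t=0$ is $\sum_{i\in I}A_{ii}$ if $I=J$. It is $\pm A_{ji}$ if $J$ arises from $I$ by replacing $i$ with $j$, and it vanishes otherwise. The coefficients of $z^\ell$ therefore satisfy
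\[
\E|Q_\ell|^2\le1,\qquad\E|\dot Q_\ell|^2\le\frac{\ell!}{N^\ell}\,\ell\binom{N-1}{\ell-1}|A|_2^2\le\ell^2.
\]
These coefficients are homogeneous of degree $\ell$ and multilinear in the entries. So the squared $L^2$ distance from each of them to its analogue for $X^{(T)}$ is its squared norm times $2-2\operatorname{Re}\varrho_T^\ell\le2\ell|1-\varrho_T|$. Uniformly in $N$, with suprema over $|z|\le R$, we conclude that
\[
\E\sup|\dot Q|\lesssim1,\qquad\E\sup\big(|Q-Q^{(T)}|+|\dot Q-\dot Q^{(T)}|\big)\lesssim|1-\varrho_T|^{1/2}.
\]

By \cite[Theorem 1.2]{BCG}, $Q$ converges in law, locally uniformly in the unit disk, to a random analytic function without zeros. Hence $\rho(X)<1+\delta$ with high probability, and $\sup|1/Q|$ is tight. Integrating $\dot Q/Q$ against $\mu$, we find for every $\eta>0$ that
\[
\lim_{T\to\infty}\limsup_{N\to\infty}\P\big(|L(f,A)-L^{(T)}(f,A)|>\eta\big)=0.
\]
Case (b) applies to the bounded variable $\chi^{(T)}$. As $T\to\infty$, we have $\Tr X^{(T)}A-\Tr XA\to0$ in $L^2$ and the covariances \eqref{eq:cov} converge, both uniformly in $N$. This proves \eqref{eq:main} and completes the proof of Theorem \ref{thm:main}. \qed

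\section{Proof of Proposition \ref{prop:opt}}\label{sec:opt}

The second statement follows from Rider's theorem \cite{Rid}, by which $(\rho(X)-1)\sqrt{4N/\log N}\to1$ in probability for the complex Ginibre ensemble.

For the first statement, choose integers $10\le N_1<N_2<\cdots$ such that $N_{j+1}\geq\exp(N_j^{10})$ and $\delta\le j^{-3}N^{4/p-2}$ at $N=N_j$. Let $\chi$ take each of the values $\pm N_j^{2/p}$ with probability $j^{-2}N_j^{-2}/20$. Split the remaining mass equally between $\pm a$, where $a\in(0,2)$ is chosen so that the variance is one. Then $\E|\chi|^p<\infty$.

Let $A$ be the cyclic shift matrix, and let $f(\lambda)=\sqrt\delta\,(1-R\lambda)^{-1}$ with $R=(1+\delta)^{-1}$. Then \eqref{eq:size} holds and $f'(0)\Tr XA\to0$ in $L^2$. The Gaussian variable in \eqref{eq:main} has variance $\delta\sum_{\ell\geq2}R^{2\ell}\to1/2$.

Now take $N=N_j$. With probability $1-O(j^{-2})$, all entries of $\sqrt NX$ have modulus less than $N^{2/p}$. Conditionally on this event they are i.i.d., centered and bounded by $(\log N)^{1/10}$. Their variance $\varsigma^2\geq5/6$ satisfies
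\[
\delta':=1-\varsigma\gtrsim j^{-2}N^{4/p-2}.
\]
Since $2-4/p<1/2$, case (b) of Theorem \ref{thm:main}, with three moments, applies to $X/\varsigma$ at the scale $\delta'$. As $[f(\varsigma\,\cdot)]_{\delta'}\le\sqrt\delta$, it shows that $\sqrt{\delta'/\delta}\,L(f,A)$ is tight. But $\delta'/\delta\gtrsim j$, so $L(f,A)\to0$ in probability along the sequence $N_j$. Hence \eqref{eq:main} fails. \qed

\end{document}
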